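\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remk}[equation]{Remark}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\kbar{\overline{k}}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gl}{\mathbf{GL}}

\begin{document}
\title[Essential dimension of abelian varieties]{Hilbert polynomials and the
essential dimension of abelian varieties over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Brosnan and Sreekantan that
non-trivial abelian varieties over number fields have infinite essential
dimension. The lower bound comes from taking finite differences of a Hilbert
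polynomial in two variables.
\end{abstract}
\maketitle

Let $G$ be an algebraic group over a field $k$, and let $X$ be a $G$-torsor
over an extension $K$ of $k$. We say that $X$ \emph{descends} to an
intermediate field $k\subset K_0\subset K$ if it is the base change of a
$G$-torsor over $K_0$. The least value of $\trdeg_k K_0$ for such a field is
the \emph{essential dimension} of $X$. Taking the supremum over all $K$ and
$X$ gives the essential dimension $\ed G$ of the group. See \cite{BF,BRV} for
background.

This note gives a new proof of the following result, which had been
conjectured for elliptic curves in \cite[Conjecture 10.5]{BRV}.

\begin{theorem}[Brosnan--Sreekantan \cite{BS}]\label{t.main}
If $A$ is an abelian variety of positive dimension over a number field $k$,
then $\ed A=+\infty$.
\end{theorem}

The proof in \cite{BS} has two deep inputs. Non-supersingular reductions,
Serre's Frobenius tori and Bogomolov's theorem on $\ell$-adic Galois images
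are used to build an infinite extension of $k$ over which $A$ has infinitely
many $\ell$-power torsion points, but which has only finitely many
$\ell$-power roots of unity. Florence's computation of $\ed\ZZ/\ell^n$
\cite{Fl}, which rests on Karpenko's incompressibility theorem for
Severi--Brauer varieties, is then applied over that field.

We need neither input, and we do not construct such a field. We let the prime
$\ell$ grow instead, and for each $\ell$ we work over a finite extension of
$k$. The arithmetic then reduces to the Weil pairing and the finiteness of
rational torsion. The lower bound comes from the statement below about
subfields of a rational function field. Here and throughout, representations
are finite-dimensional and defined over the ground field.

\begin{theorem}\label{t.field}
Let $\ell$ be a prime and $k$ a field containing a primitive $\ell$-th root of
unity $\zeta$. Let $G$ be a finite commutative group scheme over $k$ of order
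invertible in $k$, and let $c\in G(k)$ be a point of order $\ell$. Assume that
\begin{itemize}
\item[$(*)$] every representation of $G$ on which $c$ acts as a scalar
different from $1$ has dimension divisible by $\ell$.
\end{itemize}
Let $U$ be a representation of $G$ on which $c$ acts as $\zeta$, and let $E$
be the fraction field of $\Sym U$. If $k\subset F\subset E$ is a $G$-stable
subfield on which $c$ acts non-trivially, then $\trdeg_k F\geq \ell-1$.
\end{theorem}

Section~\ref{s.first} deduces Theorem~\ref{t.main} from
Theorem~\ref{t.field}. Section~\ref{s.second} proves Theorem~\ref{t.field},
using only the classical theory of Hilbert polynomials.

\begin{remk}
A second route to Theorem~\ref{t.main}, through the theorem of Karpenko and
Merkurjev \cite{KM}, is indicated in \cite[Remark 4]{BS} and was announced for
a wider class of fields in \cite{Br}. The extension of \cite{KM} to
non-constant groups that it requires is \cite[Theorem 7.1]{LMMR}. That route
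depends on a $K$-theoretic computation of the indices of generic Brauer
classes and, again, on the incompressibility of Severi--Brauer varieties. For
the groups $G$ used below it gives $\ed G\geq\ell$, whereas
Theorem~\ref{t.field} gives $\ed G\geq\ell-1$. So the contribution of this
note is the proof and not the bound: a dimension count
(Lemma~\ref{l.count}) takes the place of both ingredients.
\end{remk}

\subsection*{Acknowledgments}
Several ideas are borrowed. The reduction to a finite subgroup $G\subset A$ is
that of \cite{BS}. It rests on the known inequality $\ed G\leq\ed A+\dim A$
(compare \cite[Theorem 6.19]{BF} and \cite{BRV}), whose standard proof is
included in Section~\ref{s.first}. Condition $(*)$ is modeled on the use of
central characters in \cite{KM} and \cite{LMMR}. The passage to homogeneous
polynomials in Section~\ref{s.second} is the homogenization of covariants of
Kraft and Schwarz \cite{KS} and Florence \cite{Fl}. Euler characteristics
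modulo $\ell$, with the same threshold $\ell-1$ for the dimension, were used
to prove incompressibility by Zainoulline \cite{Za} and Haution \cite{Ha},
through degree formulas. Lemma~\ref{l.count} is an elementary relative of
those results.

\section{Theorem~\ref{t.field} implies Theorem~\ref{t.main}}
\label{s.first}

We write $\kbar$ for a separable closure of $k$. Our finite group schemes $G$
are \'etale, so an action of $G$ on a $k$-vector space or $k$-algebra $V$ is
an action of $G(\kbar)$ on $V\otimes_k\kbar$ compatible with $\Gal(\kbar/k)$.

We use two standard facts about an abelian variety $A$ and its dual $B$
\cite[\S\S15, 20 and Appendix II]{Mu}. First, the Weil pairing identifies the
Galois module $B[m](\kbar)$ with the character group of $A[m](\kbar)$. Second,
an abelian variety has only finitely many torsion points over a number field.

\begin{lemma}\label{l.point}
Let $A$ be a non-trivial abelian variety over a number field $k$, with dual
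$B$. Let $\ell$ be a prime such that all points of $A[\ell]$ and $B[\ell]$ are
$k$-rational. Then, for some $n$, the group $G=A[\ell^n]$ has a point
$c\in G(k)$ of order $\ell$ satisfying $(*)$.
\end{lemma}

\begin{proof}
Choose $n$ so that the character group $M=B[\ell^n](\kbar)$ of $G$ is not
contained in $B(k)$. Let $\Gamma$ be the image of $\Gal(\kbar/k)$ in
$\Aut M\cong\Gl_{2\dim A}(\ZZ/\ell^n)$. Its elements are congruent to the
identity modulo $\ell$, so $\Gamma$ is an $\ell$-group. Since
$M^\Gamma\neq M$, the annihilator of $M^\Gamma$ in $G(\kbar)$ is non-zero. Let
$c$ be a point of order $\ell$ in it. Then $c$ lies in $A[\ell]$, so it is
$k$-rational.

Suppose that $c$ acts on a representation $V$ as a scalar different from $1$.
The characters occurring in $V\otimes\kbar$ are non-trivial on $c$, so none of
them is fixed by $\Gamma$. They therefore fall into $\Gamma$-orbits of size
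divisible by $\ell$. Characters in the same orbit have the same multiplicity,
because $V$ is defined over $k$. Hence $\ell$ divides $\dim V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main} assuming Theorem~\ref{t.field}]
It is enough to show that, for every prime $\ell$,
\[
\ed A+\dim A\geq\ell-1.
\]
A finite extension $L/k$ does not increase $\ed A$, since a torsor over
$K\supset L$ that descends to $K_0$ also descends to $K_0L$. So we may assume
that $k$ contains $\zeta$ and that all points of $A[\ell]$ and $B[\ell]$ are
$k$-rational. Take $G$ and $c$ from Lemma~\ref{l.point}.

Let $U$ be the $\zeta$-eigenspace of $c$ in the regular representation of $G$.
Over $\kbar$ it is the sum of all characters $\chi$ with $\chi(c)=\zeta$.
These form a non-trivial coset of a subgroup of prime index in the character
group, so they generate that group. Thus $U$ is faithful. If $E$ is the
fraction field of $\Sym U$, it follows that $T=\Spec E$ is a $G$-torsor over
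$K=E^G$.

The induced $A$-torsor $X=(T\times A)/G$ over $K$ descends to a torsor $X_0$
over a subfield $K_0$ with $\trdeg_k K_0\leq\ed A$. Now $T$ is the fiber of
$X\to X/G$ over a $K$-point. Let $y$ be the image of this point in $X_0/G$,
and let $K_1\subset K$ be the residue field of $y$. As $X_0/G$ is a
$K_0$-variety of dimension $\dim A$, we have
\[
\trdeg_k K_1\leq\ed A+\dim A.
\]
The fiber of $X_0\to X_0/G$ over $y$ is a $G$-torsor $\Spec F$ over $K_1$, and
there is a $G$-equivariant isomorphism $F\otimes_{K_1}K\cong E$. So $F$ is a
$G$-stable subring of $E$ that is finite over $K_1$, and in particular a
field. The point $c$ acts non-trivially on $F$, because it does so on $E=FK$.
Theorem~\ref{t.field} gives $\trdeg_k K_1=\trdeg_k F\geq\ell-1$, as required.
\end{proof}

\section{Hilbert polynomials and the proof of Theorem~\ref{t.field}}
\label{s.second}

For subspaces $V$ and $W$ of a commutative $k$-algebra, we write $VW$ for the
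span of the products $vw$, and $W^b$ for the span of the products of $b$
elements of $W$. If $S$ is a polynomial ring, $S_a$ denotes its space of forms
of degree $a$. We recall Hilbert's theorem in one and in two variables.
\begin{enumerate}
\item If a commutative graded $k$-algebra $R$ is generated by finitely many
elements of degree $1$ and has Krull dimension at most $d+1$, then
$\dim R_b=O(b^d)$.
\item If a commutative bigraded $k$-algebra $R$ is generated by finitely many
elements of bidegrees $(1,0)$ and $(0,1)$, then there is an $N$ such that
$\dim R_{a,b}$ is given by a polynomial in $(a,b)$ for all $a,b\geq N$
\cite{vdW}.
\end{enumerate}
(For (2), take a finite bigraded free resolution of $R$ over a polynomial
ring. Each free summand contributes, up to sign, a binomial coefficient in $a$
times one in $b$.)

\begin{lemma}\label{l.count}
Let $S=k[x_0,\dots,x_r]$, let $W\subset S_e$ be a non-zero subspace, and set
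$h(a,b)=\dim S_aW^b$ for $a,b\geq0$. Let $\ell$ be a prime and $d\geq 0$ an
integer such that
\begin{itemize}
\item[(i)] $\ell$ divides $h(a,b)$ whenever $\ell$ does not divide $a+b$;
\item[(ii)] $\dim W^b=O(b^d)$.
\end{itemize}
Then $d\geq\ell-1$.
\end{lemma}

\begin{proof}
By (2), applied to $\bigoplus_{a,b}S_aW^bs^at^b\subset S[s,t]$, the function
$h$ is a polynomial on some quadrant $a,b\geq N$. We work in this quadrant and
suppose that $d\leq\ell-2$.

First fix $a$. Since $0\leq h(a,b)\leq\dim S_a\cdot\dim W^b$, the polynomial
$b\mapsto h(a,b)$ has degree at most $\ell-2$. Its $(\ell-1)$-st finite
difference therefore vanishes:
\[
\sum_{j=0}^{\ell-1}(-1)^j\binom{\ell-1}{j}\,h(a,b+j)=0 .
\]
If $\ell$ divides $a+b$, then by (i) it divides every term with $j\neq0$, and
so it divides the remaining term $h(a,b)$. Together with (i), this shows that
$\ell$ divides \emph{every} value of $h$ on the quadrant.

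Now fix $b$. As $W^b$ is a non-zero subspace of $S_{eb}$, we have
\[
\binom{a+r}{r}=\dim S_a\;\leq\; h(a,b)\;\leq\;\dim S_{a+eb}
=\binom{a+eb+r}{r}.
\]
So the polynomial $a\mapsto h(a,b)$ has leading term $a^r/r!$, and its $r$-th
finite difference equals $1$. But this difference is an integer combination of
values of $h$ on the quadrant, so it is divisible by $\ell$. This is a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.field}]
Put $S=\Sym U$ and $d=\trdeg_kF$. Since $c$ has order $\ell$ on $F$ and
$\zeta\in k$, it has an eigenvector in $F$ whose eigenvalue is a primitive
$\ell$-th root of unity. A suitable power $f$ of this eigenvector satisfies
$cf=\zeta f$. Let $V\subset F$ be the representation of $G$ generated by $f$,
so that $V\otimes\kbar$ is the span of the $G(\kbar)$-orbit of $f$. As $G$ is
commutative, $c$ acts on $V$ as $\zeta$. The finitely generated domain
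$\bigoplus_bV^bt^b\subset F[t]$ has transcendence degree, and hence Krull
dimension, at most $d+1$. By (1), $\dim V^b=O(b^d)$.

We next replace $V$ by a space of forms. Let $p\in S$ be a common denominator
for $V$, and put $q=\prod_{g\in G(\kbar)}gp$. This product is fixed by
$\Gal(\kbar/k)$ and by $G(\kbar)$, so it is a non-zero $G$-invariant multiple
of $p$ in $S$. Thus $qV\subset S$ is a representation isomorphic to $V$. Let
$e$ be the largest degree of an element of $qV$, and let $W\neq0$ be the image
of $qV$ under the projection $S\to S_e$. This projection is $G$-equivariant,
so $W$ is $G$-stable and $c$ acts on it as $\zeta$. By the choice of $e$, the
projection $S\to S_{eb}$ maps $(qV)^b=q^bV^b$ onto $W^b$. Therefore
\[
\dim W^b\leq\dim V^b=O(b^d).
\]

Finally, $S_aW^b$ is a representation of $G$ on which $c$ acts as
$\zeta^{a+b}$. By $(*)$, its dimension is divisible by $\ell$ whenever $a+b$
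is not. Both hypotheses of Lemma~\ref{l.count} hold, so $d\geq\ell-1$.
\end{proof}

\begin{remk}
The hypothesis that $k$ is a number field was used only to know that $B$ has
finite torsion over each finite extension of $k$. Taking $\ell$ different from
the characteristic, the same proof gives $\ed A=+\infty$ for every non-trivial
abelian variety over a $p$-adic field (as stated in \cite{BS,Br}), and over
any field finitely generated over its prime field, finite fields included.
\end{remk}

\end{document}
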